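# ABSORPTION FROM A RANDOMLY SLICED FEYNMAN INTEGRAL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We derive the absorption law of Marchewka and Schuss from standard quantum mechanics and determine where it is valid. Feynman trajectories are confined to a bounded Lipschitz domain, in any dimension, at the instants of a Poisson process of rate $\gamma$. As $\gamma\to\infty$, their law holds with the characteristic length $\lambda=\frac{\pi}{2}\sqrt{\hbar/m\gamma}$ for times short compared with $\sqrt\gamma$, and it does so exactly for the states of finite energy. At longer times it must be replaced by a mode-by-mode decay law, which we prove uniformly in time. The place of absorption is not given by their current. In a ball, a fixed fraction of the absorptions, larger than 2.7% and the same in all dimensions, is displaced to the antipodal point of the wall.

## 1. Introduction

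An absorbing wall is usually described by an imaginary potential [2], by a dissipative boundary condition [3, 4], or by repeated position measurements. Relations between the first two descriptions are studied in [5]. Marchewka and Schuss [1] proposed another description, in which Feynman trajectories are discounted as they reach the wall. For a particle in a domain $\Omega$ they obtained the survival probability

$$S_{MS}(t)=\exp\left\{-\frac{\lambda\hbar}{\pi m}\int_0^t\oint_{\partial\Omega}\left|\frac{\partial\psi}{\partial n}\right|^2d\sigma\,ds\right\},\tag{1.1}$$

where $\psi$ solves Schrödinger's equation with zero boundary values. They took the pattern on the wall to be proportional to $|\partial\psi/\partial n|^2$. The discounting is postulated, and the length $\lambda$ is left undetermined. A recent version on the half-line [6] replaces $\lambda$ by an adjustable function of the momentum.

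The closest derivations of such a law are one-dimensional and formal. Echanobe, del Campo and Muga [7] and Halliwell [8] found that a high imaginary step $-iV_0$ absorbs at a rate proportional to $V_0^{-1/2}|\partial\psi/\partial x|^2$. Halliwell and Yearsley [9] related this step approximately to periodic projections, and pointed out that a rigorous proof was lacking. For discrete systems, rapid measurements are treated in [10, 11], measurements at random times in [12, 13], and the competition between two detectors in [14]. The product formula of Exner and Ichinose [15] gives the limiting reflecting dynamics in a time-averaged sense. It does not give the absorbed probability, which is a correction to that limit.

Here we calculate the absorption rigorously, with no discounting postulate. We slice the confined Feynman integral at Poisson times of rate $\gamma$, so that it describes a sequence of ordinary position measurements. We obtain three results.

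First, on every bounded Lipschitz domain and for every state of finite energy, (1.1) gives the leading term of the absorbed probability for $t=o(\sqrt\gamma)$, with

$$\lambda=\frac{\pi}{2}\sqrt{\frac{\hbar}{m\gamma}}.\tag{1.2}$$

For all other states the absorbed probability is of larger order. The proof also shows that the measurements and the potential $-i\hbar\gamma$ outside $\Omega$ have asymptotically the same survival law. This is a rigorous form, for Poisson times and bounded domains, of the equivalence proposed in [7, 9].

Second, we find the surviving wave function uniformly for all $t\ge0$. It shows that (1.1) generally fails at times of order $\sqrt\gamma$.

Third, the equivalence with an imaginary potential does not extend to the place of absorption. In a ball, the pattern on the wall is $|\partial\psi/\partial n|^2$ mixed with its antipodal image.

Section 2 defines the model. Section 3 analyzes the wave function near the wall. The three results are proved in Sections 4, 5 and 6. Section 7 gives examples, and Section 8 is a discussion.

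## 2. The model of absorption in a surface

We take $\hbar=2m=1$. Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain, let $P$ be multiplication by its indicator, and let $Q=1-P$. Functions on $\Omega$ are extended by zero. The Hamiltonian is $H=-\Delta+V$ on $L^2(\mathbb R^d)$, with $V$ real and bounded. Adding a constant to $V$ changes only a phase, so we assume $V\ge1$.

Inner products are antilinear in the first argument. The norms of $L^2(\mathbb R^d)$ and $L^2(\partial\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\partial$. We set $\varepsilon=\gamma^{-1/2}$ and assume $\gamma$ large. Limits are taken as $\gamma\to\infty$, and the constants $C,c>0$ do not depend on $\gamma$.

At the points $t_1<t_2<\cdots$ of a Poisson process of rate $\gamma$, a detector tests whether the particle is in $\Omega$. If it is not, the particle is absorbed and its position is recorded. For an initial state $f$, the Feynman integral over the trajectories that have passed all tests by time $t\in[t_n,t_{n+1})$ is

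$$\psi_\gamma(t)=e^{-i(t-t_n)H}Pe^{-i(t_n-t_{n-1})H}P\cdots Pe^{-it_1H}f.$$

The survival probability is $S(t;f)=\mathbb E\|\psi_\gamma(t)\|^2$. It is nonincreasing in $t$.

Set $\phi(t)=\mathbb E\,\psi_\gamma(t)$ and $\rho(t;f)=\mathbb E\,|\psi_\gamma(t)\rangle\langle\psi_\gamma(t)|$. The averages over the Poisson points are the Dyson series of the equations

$$\dot\phi=-iH\phi+\gamma(P-1)\phi,\qquad \dot\rho=-i[H,\rho]+\gamma(P\rho P-\rho).$$

A related expansion appears in [9]. With $A=H-i\gamma Q$, we thus have $\phi(t)=e^{-itA}f$ and $\dot\rho=-iA\rho+i\rho A^*+\gamma Q\rho Q$. Duhamel's formula gives

$$\rho(t;f)=|\phi(t)\rangle\langle\phi(t)|+\gamma\int_0^t\rho\big(t-s;Q\phi(s)\big)\,ds.\tag{2.1}$$

The probability removed by the imaginary potential is

$$\mathcal A(t)=\|f\|^2-\|\phi(t)\|^2=2\gamma\int_0^t\|Q\phi(s)\|^2ds\le\|f\|^2.\tag{2.2}$$

The same identity holds for $e^{itA^*}$. According to (2.1), half of this probability is absorbed at once. The other half is returned as a mixture of states supported outside $\Omega$. Taking the trace gives

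$$\tfrac12\mathcal A(t)\le\|f\|^2-S(t;f)\le\mathcal A(t).\tag{2.3}$$

To follow the returned half, we define

$$M(\tau)=\sup\{S(\tau;f):f=Qf,\ \|f\|=1\}.$$

Splitting the integral in (2.1) at $s=(t-\tau)_+$ gives

$$0\le S(t;f)-\|\phi(t)\|^2\le\tfrac12M(\tau)\mathcal A(t)+\tfrac12\big[\mathcal A(t)-\mathcal A((t-\tau)_+)\big].\tag{2.4}$$

Let $H_D$ be $-\Delta+V$ in $\Omega$ with zero boundary values, and let $Nu=\partial u/\partial n$ be the outer normal derivative. We use the following standard facts.

**(F1)** [16] If $u\in D(H_D)$, then $\|Nu\|_\partial\le C\|H_Du\|$. For $v\in H^1(\mathbb R^d)$,

$$\int(\nabla\bar v\cdot\nabla u+V\bar vu)=\langle v,H_Du\rangle+\oint\bar v\,Nu\,d\sigma .$$

Also, Rellich's identity holds, with $Y_0=x\cdot\nabla+d/2$:

$$\oint(x\cdot n)|Nu|^2d\sigma=2\|\nabla u\|^2+2\,\mathrm{Re}\langle\Delta u,Y_0u\rangle_{L^2(\Omega)} .$$

**(F2)** [17] On the exterior $\Omega^e=\mathbb R^d\setminus\overline\Omega$,

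$$\|v\|_\partial^2\le C\|Qv\|\,\|v\|_{H^1(\Omega^e)},\qquad \|v\|^2_{H^1(\Omega^e)}\le C\|Qv\|\,\|v\|_{H^2(\mathbb R^d)}.$$

**(F3)** [18] A compactly supported $H^2$ solution of $Hu=Eu$ in $\mathbb R^d$ is zero.

Finally, let $Z$ be a real $C_c^\infty$ vector field and let $Y=Z\cdot\nabla+\frac12\operatorname{div}Z$. The operator $Y$ is skew-symmetric, and integration by parts gives, for $v\in H^2$,

$$2\,\mathrm{Re}\langle-\Delta v,Yv\rangle=2\,\mathrm{Re}\sum_{j,k}\int\partial_jZ_k\,\partial_j\bar v\,\partial_kv-\frac12\int(\Delta\operatorname{div}Z)|v|^2.\tag{2.5}$$

## 3. The wave function near the wall

Consider on $H^1(\mathbb R^d)$ the form of $A$ and an associated norm,

$$a(v,w)=\int(\nabla\bar v\cdot\nabla w+V\bar vw-i\varepsilon^{-2}Q\bar vw),\qquad\|v\|_\varepsilon^2=\|v\|_{H^1}^2+\varepsilon^{-2}\|Qv\|^2 .$$

We have $\mathrm{Re}\,e^{i\pi/4}a(v,v)\ge\|v\|_\varepsilon^2/\sqrt2$, and (F2) gives $\|v\|_\partial^2\le C\varepsilon\|v\|_\varepsilon^2$. By the Lax–Milgram lemma, $A$ is invertible, and each $g\in L^2(\partial\Omega)$ determines a function $Bg$ by

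$$a(v,Bg)=\oint\bar vg\,d\sigma\qquad\text{for all }v\in H^1(\mathbb R^d).\tag{3.1}$$

The same inequalities give

$$\|Bg\|_\varepsilon\le C\varepsilon^{1/2}\|g\|_\partial,\qquad\|Bg\|_\partial\le C\varepsilon\|g\|_\partial,\qquad\|QBg\|\le C\varepsilon^{3/2}\|g\|_\partial.\tag{3.2}$$

**Lemma 1.** *The trace of $\varepsilon^{-1}Bg$ converges weakly to $e^{i\pi/4}g$ in $L^2(\partial\Omega)$, and*

$$\varepsilon^{-3}\|QBg\|^2\to\|g\|_\partial^2/\sqrt2.\tag{3.3}$$

*Proof.* We use a two-scale argument in the sense of [19]. In a chart, write $\Omega=\{x_d<h(x')\}$, $x'\in\mathcal O$, and put $J=\sqrt{1+|\nabla h|^2}$. With $w=Bg$, define

$$W_\varepsilon(x',y)=\varepsilon^{-1}w(x',h(x')+\varepsilon y),\qquad 0<y<c/\varepsilon .$$

Then $\nabla w=(\varepsilon\nabla'W_\varepsilon-\partial_yW_\varepsilon\nabla h,\ \partial_yW_\varepsilon)$ and $dx=\varepsilon\,dx'dy$. By (3.2), the functions $W_\varepsilon$, $\partial_yW_\varepsilon$ and $\varepsilon\nabla'W_\varepsilon$ are bounded in $L^2$. Along a subsequence they converge weakly, on bounded ranges of $y$, to $W$, $\partial_yW$ and $0$, where $W\in L^2(\mathcal O;H^1(\mathbb R_+))$.

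Take real functions $b\in C_c^\infty(\mathcal O)$ and $\zeta\in C_c^\infty([0,\infty))$. In (3.1), choose $v=b(x')\zeta(y)$ outside $\Omega$. Inside $\Omega$, continue $v$ as a fixed Lipschitz function with the same trace. The integral over $\Omega$ and the term containing $V$ are $O(\|w\|_{H^1})=O(\varepsilon^{1/2})$. In the limit,

$$\iint b\,\big(J^2\zeta'\,\partial_yW-i\zeta W\big)\,dy\,dx'=\int b\,\zeta(0)\,gJ\,dx' .$$

Hence, for almost every $x'$, we have $J^2\partial_y^2W=-iW$ and $-J\partial_yW(x',0)=g$. The only square integrable solution is

$$W=e^{i\pi/4}g\,e^{-\kappa_0y/J},\qquad\kappa_0=e^{-i\pi/4}.$$

The limit does not depend on the subsequence, and the trace at $y=0$ is weakly continuous. This proves the first assertion. The imaginary part of (3.1) with $v=w$ reads $\varepsilon^{-2}\|Qw\|^2=-\mathrm{Im}\oint\bar wg\,d\sigma$, and (3.3) follows. ∎

Next, we compare resolvents. For $F\in L^2(\mathbb R^d)$ and $u=H_D^{-1}PF$, Green's formula in (F1) gives

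$$A^{-1}F=u-BNu+A^{-1}QF.\tag{3.4}$$

Coercivity gives $\|A^{-1}QF\|_\varepsilon\le C\varepsilon\|F\|$. With (3.2) and (F1), we obtain

$$\|A^{-1}F\|_\partial\le C\varepsilon\|F\|,\qquad\|QA^{-1}F\|\le C\varepsilon^{3/2}\|F\|.\tag{3.5}$$

By complex conjugation, (3.5) also holds for $A^*$. Choosing $v=(A^*)^{-1}F$ in (3.1) then gives $\|Bg\|\le C\varepsilon\|g\|_\partial$. Thus (3.4) implies

$$\|A^{-1}-H_D^{-1}P\|\le C\varepsilon.\tag{3.6}$$

Equations (3.4), (3.5) and Lemma 1 also show the following. If $u\in D(H_D)$ and $Av_\varepsilon\to H_Du$ in $L^2(\mathbb R^d)$, then

$$\varepsilon^{-1}v_\varepsilon|_{\partial\Omega}\rightharpoonup-e^{i\pi/4}Nu,\qquad\|Q(v_\varepsilon+BNu)\|=o(\varepsilon^{3/2}).\tag{3.7}$$

Now let $E_j$ be the distinct eigenvalues of $H_D$, with eigenspaces $\mathcal X_j$ and projections $\Pi_j$. Define the nonnegative operator $\Gamma_j$ on $\mathcal X_j$ by

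$$\langle u',\Gamma_ju\rangle=\oint\overline{Nu'}\,Nu\,d\sigma .$$

By (3.6), the Riesz projection of $A^{-1}$ for a small circle about $1/E_j$ is within $O(\varepsilon)$ of $\Pi_j$. Its restriction $T_j$ to $\mathcal X_j$ is an isomorphism onto an $A$-invariant subspace. We can therefore write $AT_j=T_j(E_j+\varepsilon\Theta_j)$, where $\Theta_j$ acts on $\mathcal X_j$ and $\varepsilon\Theta_j\to0$.

It follows that (3.7) applies to $v_\varepsilon=T_ju$. For $u,u'\in\mathcal X_j$, Green's formula gives

$$\varepsilon\langle u',T_j\Theta_ju\rangle=\langle u',(A-E_j)T_ju\rangle=\oint\overline{Nu'}\,T_ju\,d\sigma,$$

so that

$$\Theta_j\to-e^{i\pi/4}\Gamma_j.\tag{3.8}$$

From now on $\psi_0\in L^2(\Omega)$ denotes the initial state and $\psi(t)=e^{-itH_D}\psi_0$. We call $\psi_0$ *finite* if it is a finite sum of eigenfunctions. For a finite state,

$$\phi(t)=\sum_jT_j\,e^{-it(E_j+\varepsilon\Theta_j)}\Pi_j\psi_0+e^{-itA}f_\varepsilon,\qquad\|f_\varepsilon\|=O(\varepsilon).\tag{3.9}$$

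Let $T_\gamma=o(\sqrt\gamma)$. Then $e^{-it\varepsilon\Theta_j}\to1$ uniformly for $t\le T_\gamma$. By (2.2), $\int_0^\infty\|Qe^{-isA}f_\varepsilon\|^2ds=O(\varepsilon^4)$. Applying (3.7) in the finite-dimensional spaces $\mathcal X_j$, we find

$$\sup_{t\le T_\gamma}\frac{\varepsilon^{-3}}{1+t}\int_0^t\big\|Q\big(\phi(s)+BN\psi(s)\big)\big\|^2ds\to0.\tag{3.10}$$

Equation (3.9) also gives $\phi(t)\to\psi(t)$, uniformly on bounded time intervals. Both evolutions are contractions, so this convergence holds for every $\psi_0\in L^2(\Omega)$.

## 4. The survival probability

Two more estimates are needed. The first extends the calculation to all states of finite energy $\mathcal E=\|H_D^{1/2}\psi_0\|^2$, that is, to $\psi_0\in H_0^1(\Omega)$. The second shows that the returned half in (2.1) is absorbed quickly.

### 4.1 A bound in terms of the energy

**Lemma 2.** *For $\psi_0\in H_0^1(\Omega)$ and all $t\ge0$, we have $\mathcal A(t)\le C\varepsilon(1+t)\mathcal E$.*

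*Proof.* Let $\delta(x)=\operatorname{dist}(x,\Omega)$ and $\Sigma_\varepsilon=\{0<\delta<\varepsilon\}$. We first construct a field $Z$ with $Z\cdot\nabla\delta\ge c$ almost everywhere in $\Sigma_\varepsilon$.

In each chart there are a unit vector $e$ and a number $\alpha>0$ with the following property. For every boundary point $p$, the points $p-se'$ lie in $\Omega$ when $|e'-e|\le\alpha$ and $s>0$ is small. Suppose $\delta$ is differentiable at $x$, and $p$ is the nearest boundary point. Then $\nabla\delta(x)=(x-p)/|x-p|$, and the minimality of $|x-p|$ implies $e'\cdot\nabla\delta(x)\ge0$. The choice $e'=e-\alpha\nabla\delta(x)$ gives $e\cdot\nabla\delta(x)\ge\alpha$. A partition of unity applied to the vectors $e$ now gives $Z$.

We compare $A$ with a real ramp. Set

$$\theta=\min(\delta/\varepsilon,1),\qquad K=H+\varepsilon^{-2}\theta .$$

Then $\|K^{1/2}\psi_0\|^2=\mathcal E$. The part of $\psi_0$ in the spectral subspace $K>1/\varepsilon$ has squared norm at most $\varepsilon\mathcal E$. By (2.2), $\mathcal A(t)^{1/2}$ is a seminorm of the initial state, bounded by its norm. It therefore suffices to treat the remaining part $\xi_0$. The function $\xi(t)=e^{-itK}\xi_0$ satisfies

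$$\|\xi\|_{H^1}^2\le\mathcal E,\qquad\|K\xi\|^2\le\mathcal E/\varepsilon .$$

We have $\frac{d}{dt}\mathrm{Im}\langle\xi,Y\xi\rangle=2\,\mathrm{Re}\langle K\xi,Y\xi\rangle$. By (2.5), the contribution of $H$ to the right side is $O(\mathcal E)$. The ramp contributes

$$-\varepsilon^{-2}\int(Z\cdot\nabla\theta)|\xi|^2\le-c\,\varepsilon^{-3}\int_{\Sigma_\varepsilon}|\xi|^2 .$$

Since $|\langle\xi,Y\xi\rangle|\le C\mathcal E$, integration in time gives

$$\varepsilon^{-2}\int_0^t\!\!\int_{\Sigma_\varepsilon}|\xi|^2\le C\varepsilon(1+t)\mathcal E.\tag{4.1}$$

To control the rest of the exterior, we use

$$\mathrm{Re}\langle\theta^2\xi,K\xi\rangle=\|\nabla(\theta\xi)\|^2+\int\big(V\theta^2+\varepsilon^{-2}\theta^3-|\nabla\theta|^2\big)|\xi|^2 .$$

This implies $\varepsilon^{-2}\|Q\xi\|^2\le2\varepsilon^{-2}\int_{\Sigma_\varepsilon}|\xi|^2+\|Q\xi\|\,\|K\xi\|$, and hence

$$\varepsilon^{-2}\|Q\xi\|^2\le4\varepsilon^{-2}\int_{\Sigma_\varepsilon}|\xi|^2+\varepsilon\mathcal E.\tag{4.2}$$

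Finally, $w=e^{-itA}\xi_0-\xi$ solves $i\dot w=Aw-\gamma(i+\theta)Q\xi$ with $w(0)=0$. Therefore

$$\tfrac12\tfrac{d}{dt}\|w\|^2\le-\gamma\|Qw\|^2+\sqrt2\,\gamma\|Qw\|\,\|Q\xi\|,$$

which gives $\int_0^t\|Qw\|^2\le2\int_0^t\|Q\xi\|^2$. The lemma follows from (2.2), (4.1) and (4.2). ∎

### 4.2 Absorption of states that start outside

**Lemma 3.** *For every $\tau>0$, we have $M(\tau)\to0$.*

*Proof.* We first show that if $u\in H^2$, $(A-E)u=F$, and $E$ is real with $|E|\ge\gamma^{4/5}$, then

$$\|u\|^2\le C\gamma^{4/5}\|Qu\|^2+C\gamma^{-4/5}\|F\|^2.\tag{4.3}$$

For negative $E$ this follows from $\mathrm{Re}\langle u,F\rangle\ge|E|\,\|u\|^2$. For positive $E$, write the equation as

$$(-\Delta-E)u=F-Vu+i\gamma Qu,$$

and put $b=\|Qu\|$ and $X=\|u\|_{H^1(\Omega^e)}$. Pair the equation with $Yu$, where now $Z=x$ near $\overline\Omega$. The right side of (2.5) is at least $2\|\nabla u\|^2-CX^2$, so

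$$\|\nabla u\|^2\le C\big(X^2+\gamma bX+\|F\|^2+\|u\|^2\big).$$

Pairing with $u$ gives $E\|u\|^2\le\|\nabla u\|^2+C\|u\|^2+\|F\|^2$. For large $E$, these two inequalities imply, for any $\mu\ge1$,

$$E\|u\|^2\le C\big(\mu X^2+\gamma^2b^2/\mu+\|F\|^2\big).$$

By (F2) and the equation, $X^2\le Cb\,(E\|u\|+\gamma b+\|F\|)$. Young's inequality then gives

$$\|u\|^2\le C\Big(\mu^2+\frac{\mu\gamma}{E}+\frac{\gamma^2}{\mu E}\Big)b^2+\frac CE\|F\|^2 .$$

The choice $\mu=\gamma^{2/5}$ proves (4.3).

Now let $f=Qf$, $\|f\|=1$, and $\phi(s)=e^{-isA}f$. Fix a real $\beta\in C_c^\infty(0,\tau)$ with $\int\beta^2=1$, and set

$$u(E)=\int e^{iEs}\beta(s)\phi(s)\,ds,\qquad F(E)=(A-E)u(E)=-i\int e^{iEs}\beta'(s)\phi(s)\,ds .$$

Plancherel's theorem and (2.2) give $\int\|F\|^2dE\le C_\tau$ and $\int\|Qu\|^2dE\le C_\tau/\gamma$. Moreover, (2.2) for the adjoint gives, for every $v$,

$$|\langle v,u(E)\rangle|\le\int|\beta(s)|\,\|Qe^{isA^*}v\|\,ds\le(2\gamma)^{-1/2}\|v\| .$$

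We use this bound for $|E|<\gamma^{4/5}$, and (4.3) for the other energies. Since $\|\phi\|$ is nonincreasing,

$$2\pi\|\phi(\tau)\|^2\le\int\|u(E)\|^2dE\le C_\tau\gamma^{-1/5}.$$

Finally, apply (2.4) with $(t,\tau)$ replaced by $(t+\tau,t)$. It gives

$$S(t+\tau;f)\le\|\phi(\tau)\|^2+\tfrac12M(t).$$

Thus $\limsup M(t+\tau)\le\frac12\limsup M(t)$ for all $t\ge0$ and $\tau>0$. Taking $n$ steps of length $\tau/n$ gives $\limsup M(\tau)\le2^{-n}$ for every $n$. ∎

### 4.3 The absorption law

We write $S(t)=S(t;\psi_0)$ and

$$I(t)=\int_0^t\oint_{\partial\Omega}|N\psi(s)|^2\,d\sigma\,ds .$$

For a finite state, (2.2), (3.3) and (3.10) give

$$\sup_{t\le T_\gamma}\frac{1}{1+t}\Big|\varepsilon^{-1}\mathcal A(t)-\sqrt2\,I(t)\Big|\to0.\tag{4.4}$$

With Lemma 2, this implies

$$I(t)\le C(1+t)\mathcal E.\tag{4.5}$$

Thus $N\psi\in L^2((0,t)\times\partial\Omega)$ is defined by continuity for every $\psi_0\in H^1_0(\Omega)$.

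There is also a converse bound. Insert $\Delta\psi=V\psi-i\dot\psi$ in Rellich's identity, and note that

$$2\,\mathrm{Re}\langle-i\dot\psi,Y_0\psi\rangle=-\tfrac d{dt}\mathrm{Im}\langle\psi,Y_0\psi\rangle .$$

For $\|\psi_0\|\le1$, integration in time gives $CI(t)\ge2t\mathcal E-C(1+t)(1+\mathcal E^{1/2})$. Hence, for $t>0$,

$$\mathcal E\le C_t\big(I(t)+1\big).\tag{4.6}$$

This holds first for finite states and then, by continuity, in $H_0^1(\Omega)$. Estimates (4.5) and (4.6) are familiar in control theory for smooth domains [20].

**Theorem 1.** *Let $\psi_0\in L^2(\Omega)$ with $\|\psi_0\|=1$.*

*(a) If $\psi_0\in H_0^1(\Omega)$ and $T_\gamma=o(\sqrt\gamma)$, then*

$$\sup_{0\le t\le T_\gamma}\frac1{1+t}\left|\sqrt\gamma\,\big(1-S(t)\big)-\sqrt2\int_0^t\oint_{\partial\Omega}\left|\frac{\partial\psi}{\partial n}\right|^2d\sigma\,ds\right|\to0.\tag{4.7}$$

*(b) If $\psi_0\notin H_0^1(\Omega)$, then $\sqrt\gamma\,(1-S(t))\to\infty$ for every $t>0$.*

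*Both statements also hold with $\|e^{-itA}\psi_0\|^2$ in place of $S(t)$.*

*Proof.* (a) Suppose first that $\psi_0$ is finite. Divide (2.4) by $\varepsilon(1+t)$ and take the supremum over $t\le T_\gamma$. By Lemmas 2 and 3, the first term on the right tends to zero. By (4.4), the upper limit of the second is at most $\tau\sup_s\|N\psi(s)\|_\partial^2$. Since $\tau$ is arbitrary, (4.4) implies (4.7).

The quantities $\varepsilon^{-1}(\|\psi_0\|^2-S(t))$, $\varepsilon^{-1}\mathcal A(t)$ and $I(t)$ are nonnegative quadratic forms in $\psi_0$. By (2.3), Lemma 2 and (4.5), they are bounded by $C(1+t)\mathcal E$. Finite states are dense in $H_0^1(\Omega)$, so (4.4) and (4.7) extend to this space.

(b) By (2.3), it suffices to treat $\mathcal A$. Suppose that $\varepsilon^{-1}\mathcal A(t)\le C_0$ along a sequence $\varepsilon\to0$. Let $\eta\in C_c^\infty(0,t/2)$ be a probability density, and put

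$$\phi^\eta(s)=\int\eta(s')\phi(s+s')\,ds',\qquad\psi^\eta(s)=\int\eta(s')\psi(s+s')\,ds' .$$

Then $A\phi^\eta(s)=-i\int\eta'(s')\phi(s+s')\,ds'\to H_D\psi^\eta(s)$. By (3.7) and (3.3),

$$2\varepsilon^{-3}\|Q\phi^\eta(s)\|^2\to\sqrt2\,\|N\psi^\eta(s)\|_\partial^2 .$$

Jensen's inequality and Fatou's lemma give $\sqrt2\int_0^{t/2}\|N\psi^\eta\|_\partial^2ds\le C_0$. By (4.6), $\psi^\eta(0)$ is bounded in $H_0^1(\Omega)$ independently of $\eta$. Letting $\eta$ concentrate at $0$ shows that $\psi_0\in H_0^1(\Omega)$. ∎

In our units the coefficient in (1.1) is $2\lambda/\pi$. Comparison with (4.7) gives $\lambda=\pi/\sqrt{2\gamma}$, which is (1.2). The constant $\sqrt2$ agrees with the one-dimensional value for the imaginary step in [7, 8].

## 5. The modes of decay at long times

First, we note that the decay rates are comparable to the energies:

$$cE_j\le\Gamma_j\le CE_j.\tag{5.1}$$

Indeed, (4.5) and (4.6), applied to eigenfunctions, give $cE_j-1\le\Gamma_j\le CE_j$. If $u\in\mathcal X_j$ and $Nu=0$, then the zero extension of $u$ solves $Hu=E_ju$ in $\mathbb R^d$, so $u=0$ by (F3). Thus each $\Gamma_j$ is positive definite, and (5.1) follows.

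Choose an orthonormal basis $u_n$ of eigenfunctions that diagonalizes every $\Gamma_j$. Write $H_Du_n=e_nu_n$ and $g_n=\|Nu_n\|_\partial^2$. For $\psi_0=\sum a_nu_n$, define the discounted wave function

$$\Psi(t)=\sum_na_n\exp\left\{-ie_nt-e^{-i\pi/4}\,\frac{g_nt}{\sqrt\gamma}\right\}u_n .$$

**Theorem 2.** *For every $\psi_0\in L^2(\Omega)$,*

$$\sup_{t\ge0}\mathbb E\|\psi_\gamma(t)-\Psi(t)\|^2\to0 .$$

*In particular, uniformly for $t\ge0$,*

$$S(t)=\sum_n|a_n|^2\exp\left\{-\sqrt{2/\gamma}\;g_nt\right\}+o(1).\tag{5.2}$$

*Proof.* By (3.8), $-i\Theta_j\to-e^{-i\pi/4}\Gamma_j$. By (5.1), the Hermitian part of this limit is negative definite. The corresponding semigroups therefore decay at a common exponential rate, and Duhamel's formula gives

$$\sup_{s\ge0}\big\|e^{-is\Theta_j}-\exp(-se^{-i\pi/4}\Gamma_j)\big\|\to0 .$$

For finite states, (3.9) now yields $\sup_t\|\phi(t)-\Psi(t)\|\to0$. Both $\phi(t)$ and $\Psi(t)$ depend contractively on $\psi_0$, so the same holds for all states.

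It remains to bound the variance

$$\mathbb E\|\psi_\gamma(t)-\phi(t)\|^2=S(t)-\|\phi(t)\|^2 .$$

We apply (2.4) with $\tau=1$. The first term tends to zero by Lemma 3. Uniformly in $t$, the second is at most $\sum|a_n|^2(1-e^{-\sqrt2\,\varepsilon g_n})+o(1)$, which also tends to zero. ∎

We can now test (1.1) at times $t=s\sqrt\gamma$, $s>0$. For $\psi_0\in H_0^1(\Omega)$, we have $I(t)/t\to\sum|a_n|^2g_n$ as $t\to\infty$. This is immediate for finite states and extends by (4.5). Hence, for a normalized state,

$$S_{MS}\to\exp\Big\{-\sqrt2\,s\sum|a_n|^2g_n\Big\},\qquad S\to\sum|a_n|^2e^{-\sqrt2\,sg_n}.$$

By Jensen's inequality the second limit is strictly larger, unless all occupied modes have the same $g_n$. Thus the discount must be applied to each mode separately. Such a decay is among the alternatives considered in [1, Section 5.1], where the rates depend on the initial state. Here they are fixed by $\Omega$, $V$ and $\gamma$.

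## 6. The absorption current and the pattern on the wall

Let $\Omega=\{|x|<R\}$, which is an interval when $d=1$, and let $V$ be constant. For a Borel subset $\Sigma$ of the unit sphere, let $Q_\Sigma$ be the indicator of $\{|x|>R,\ x/|x|\in\Sigma\}$. The probability of absorption in the directions $\Sigma$ by time $t$ is

$$D(t;f)=\gamma\int_0^t\operatorname{Tr}Q_\Sigma\,\rho(s;f)\,ds .$$

**Theorem 3.** *There is a number $q$, independent of $d$ and $R$, with*

$$\frac{\ln2}{8\pi}<q<\frac12,$$

*such that, for all $\psi_0\in H_0^1(\Omega)$, all $\Sigma$ and all $t>0$,*

$$\sqrt\gamma\,D(t;\psi_0)\to\sqrt2\int_0^t\!\!\int_{R\Sigma}\Big[(1-q)\,|N\psi(x,s)|^2+q\,|N\psi(-x,s)|^2\Big]d\sigma\,ds.\tag{6.1}$$

*Proof.* The form $D(t;\cdot)$ is nonnegative and bounded by $\mathcal A(t)$. By Lemma 2 and (4.5), we may assume that $\psi_0$ is finite. Since $H$ and $P$ commute with orthogonal transformations, all angular dependence then stays in a space $\mathcal Y$ of spherical harmonics of bounded degree. The antipodal map $U$ acts on harmonics of degree $l$ as $(-1)^l$.

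*Step 1: reduction to one exterior state.* Equation (2.1) gives

$$D(t;f)=\gamma\int_0^t\Big[\|Q_\Sigma\phi(s)\|^2+D\big(t-s;Q\phi(s)\big)\Big]ds.\tag{6.2}$$

For $f=Qf$ we have $0\le D(\infty;f)-D(\tau;f)\le M(\tau)\|f\|^2$. We split the integral at $t-\tau$, as in the proof of Theorem 1. This shows that, for the initial state $\psi_0$, we may replace $D(t-s;\cdot)$ in (6.2) by $D(\infty;\cdot)$ with an error $o(\varepsilon)$. By (3.10), we may also replace $Q\phi$ by $-QBN\psi$ with the same error.

Put $y=(|x|-R)/\varepsilon$. Multiplication by $\varepsilon^{1/2}|x|^{(d-1)/2}$ identifies exterior states unitarily with $L^2(\mathbb R_+)\otimes\mathcal Y$. Multiplication by $R^{(d-1)/2}$ identifies boundary functions with $\mathcal Y$.

Outside the ball, each harmonic component of $Bg$ is a decaying modified Bessel function. Its boundary value is given by Lemma 1, and the convergence there is strong because $\mathcal Y$ has finite dimension. The large-argument asymptotics of these functions give

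$$\varepsilon^{-3/2}QBg\to e^{i\pi/4}\,2^{-1/4}f_0\otimes g,\qquad f_0(y)=2^{1/4}e^{-\kappa_0y},\quad\|f_0\|=1.\tag{6.3}$$

It remains to find the limit of $D(\infty;f_0\otimes g)$.

*Step 2: the return map.* Measure length in units of $\varepsilon$ and time in units of $\varepsilon^2$, and drop the constant $V$. Then $\gamma=1$ and the radius is $L=R/\varepsilon$. For trace class operators $\varrho$ on the exterior, define

$$\Phi_L(\varrho)=\int_0^\infty Qe^{-isA}\varrho\,e^{isA^*}Q\,ds=\frac1{2\pi}\int_{-\infty}^\infty G_L(E)\,\varrho\,G_L(E)^*\,dE,$$

where $G_L(E)=Q(A-E-i0)^{-1}Q$. The second equality is Plancherel's theorem. By (2.2), $\operatorname{Tr}\Phi_L(\varrho)\le\frac12\operatorname{Tr}\varrho$ for $\varrho\ge0$. Iterating (6.2) at $t=\infty$ therefore gives

$$D(\infty;f)=\sum_{n\ge1}\operatorname{Tr}Q_\Sigma\,\Phi_L^n(|f\rangle\langle f|),\tag{6.4}$$

and the series converges uniformly in $L$.

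Fix the degree $l$, and put $\nu=l+d/2-1$ and $k=\sqrt E$ with $\mathrm{Im}\,k\ge0$. On this degree, $G_L(E)$ is the inverse of

$$-\partial_y^2+(\nu^2-\tfrac14)(L+y)^{-2}-E-i$$

with the boundary condition $u'(0)=\Lambda u(0)$. Here $\Lambda\in\mathbb R\cup\{\infty\}$ is the logarithmic derivative of $\sqrt x\,J_\nu(kx)$ at $x=L$. The boundary condition is self-adjoint, so $\|G_L(E)\|\le1$. Dropping the centrifugal term changes $G_L(E)$ by $O(L^{-2})$ in norm.

Let $\kappa=\sqrt{-E-i}$ with $\mathrm{Re}\,\kappa>0$. Let $R_D$ be the inverse of $-\partial_y^2+\kappa^2$ with zero boundary value, and let $\mathcal W$ have the kernel $e^{-\kappa(y+y')}$. Without the centrifugal term, the inverse is $R_D+\mathcal W/(\kappa+\Lambda)$. Set

$$\omega=\kappa-ik,\qquad r=\frac{\kappa+ik}{\kappa-ik},\qquad z=\begin{cases}e^{2ikL-i(d-1)\pi/2},&E>0,\\0,&E<0.\end{cases}$$

We have $|r|<1$ for $E\ne0$. The asymptotics of $J_\nu$ give, locally uniformly in $E\neq0$,

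$$\frac1{\kappa+\Lambda}=\frac{1+(-1)^lz}{\omega\,\big(1+(-1)^lrz\big)}+o(1).$$

Separating the even and odd parts in $z$, we find $G_L(E)=G_0\otimes1+G_1\otimes U+o(1)$, where

$$G_0=R_D+\frac{1-rz^2}{\omega(1-r^2z^2)}\,\mathcal W,\qquad G_1=\frac{(1-r)z}{\omega(1-r^2z^2)}\,\mathcal W .$$

*Step 3: the limit $L\to\infty$.* For $f\in C_c^\infty(\mathbb R_+)\otimes\mathcal Y$, the identity $E\,G_Lf=G_LAf-f$ gives $\|G_L(E)f\|\le C_f/(1+|E|)$, uniformly in $L$. The energies near $0$ and $\pm\infty$ can therefore be neglected uniformly. On compact sets of positive energies, the Riemann–Lebesgue lemma replaces the dependence on $z$ by its average over $|z|=1$. The cross terms between $G_0$ and $G_1$ are odd in $z$ and drop out.

By density and the uniform bound on $\Phi_L$, we obtain, in trace norm,

$$\Phi_L(\varrho\otimes\varsigma)\to\Phi_{(0)}(\varrho)\otimes\varsigma+\Phi_{(1)}(\varrho)\otimes U\varsigma U,\qquad\Phi_{(i)}(\varrho)=\frac1{2\pi}\int\big\langle G_i\varrho\,G_i^*\big\rangle\,dE .$$

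The brackets denote the average over $|z|=1$ for $E>0$, and evaluation at $z=0$ for $E<0$. The maps $\Phi_{(0)}$ and $\Phi_{(1)}$ do not depend on $d$, $R$ or $\mathcal Y$.

Apply every nonempty product of these two maps to $|f_0\rangle\langle f_0|$. By (6.4), with $\Sigma$ the whole sphere, and by Lemma 3, the traces sum to $1$. Let $p$ be the sum over the products that contain $\Phi_{(1)}$ an odd number of times. Then

$$D(\infty;f_0\otimes g)\to(1-p)\int_\Sigma|g|^2+p\int_\Sigma|Ug|^2 .$$

Substituting this and (6.3) in (6.2) gives (6.1), with $q=p/2$.

*Step 4: bounds on $q$.* We have $1-p\ge\operatorname{Tr}\Phi_{(0)}(|f_0\rangle\langle f_0|)>0$, because $G_0$ is a resolvent for $E<0$. Thus $q<1/2$. Similarly,

$$p\ge\operatorname{Tr}\Phi_{(1)}(|f_0\rangle\langle f_0|)=\frac1{2\pi}\int_0^\infty\frac{|1-r|^2}{|\omega|^2(1-|r|^4)}\,\|\mathcal Wf_0\|^2\,dE .$$

Put $E=\sinh2u$ and $b=e^u/\sqrt2$, so that $\kappa=1/(2b)-ib$ and $|\kappa\mp ik|^2=2b(b\pm k)$. The two factors of the integrand are

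$$\frac{|1-r|^2}{|\omega|^2(1-|r|^4)}=\frac k{4b^3},\qquad\|\mathcal Wf_0\|^2=\frac{\sqrt2\,b}{|\kappa+\kappa_0|^2}=\frac{b}{\sqrt2\,\cosh u\,(1+\cosh u)} .$$

Since $\sqrt{\sinh2u}\ge\sqrt2\sinh u$, we conclude that

$$p\ge\frac{\sqrt2}{8\pi}\int_0^\infty\frac{\sqrt{\sinh2u}\,(1+e^{-4u})}{\cosh u\,(1+\cosh u)}\,du>\frac1{4\pi}\int_0^\infty\frac{\sinh u\,du}{\cosh u\,(1+\cosh u)}=\frac{\ln2}{4\pi}.\qquad∎$$

For the imaginary potential, the absorption density is $2\gamma|Q\phi|^2$. By (3.10) and (6.3), it gives (6.1) with $q=0$, which is the current of [1]. The two models of the wall therefore have the same limiting distribution of absorption times, but different patterns.

## 7. Examples

### 7.1 A particle between two walls

Let $\Omega=(0,a)$, let $V$ be constant, and let $u_n=\sqrt{2/a}\,\sin(n\pi x/a)$. Then $g_n=4n^2\pi^2/a^3$, and (5.2) becomes

$$S(t)=\sum_n|a_n|^2\exp\left\{-\frac{4\sqrt2\,\pi^2n^2}{a^3\sqrt\gamma}\,t\right\}+o(1).$$

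The beats predicted in [1] appear in (4.7), through

$$\frac{dI}{dt}=\frac{4\pi^2}{a^3}\left(\Big|\sum_{n\ \rm odd}na_ne^{-ie_nt}\Big|^2+\Big|\sum_{n\ \rm even}na_ne^{-ie_nt}\Big|^2\right).$$

In the total absorption, only levels of equal parity beat.

### 7.2 Absorption at the far wall

In the same interval, take $\psi_0=(2u_1-u_2)/\sqrt5$. Its derivative vanishes at $x=0$ but not at $x=a$. According to the current of [1], the share of the left wall in the absorptions up to time $t$ tends to zero as $t\to0$. According to Theorem 3, its limiting share is at least $q>0.027$ for every $t>0$.

## 8. Discussion and summary

The law (1.1) follows from projective measurements at Poisson times, with the length (1.2). It holds for the states of finite energy, at times short compared with $\sqrt\gamma$, and corners or edges of a Lipschitz wall do not alter it. At times of order $\sqrt\gamma$ it is replaced by (5.2).

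The antipodal image has a simple interpretation. A measurement that fails to absorb the particle can give it a momentum of order $\sqrt\gamma$ along the inner normal. The particle then crosses the domain in a vanishing time and may be absorbed on the other side. This changes the place of absorption and leaves its time unchanged in the limit.

The results have definite limits. The identity (2.1) uses Poisson times, and we make no claim for equally spaced slices. Lemma 3 uses the boundedness of $\Omega$, which prevents the fast particles from escaping. The pattern on the wall has been determined only for balls, and $q$ is given by a convergent series rather than in closed form.
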